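\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title[Symplectic periods for $\GL_4(F)$ and $\GL_6(F)$]{A short proof of the classification of representations of $\GL_4(F)$ and $\GL_6(F)$ with a symplectic period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitra determined the irreducible representations of $p$-adic $\GL_4$ and $\GL_6$ that have a symplectic period. We give a short proof of his classification. Its main point is that a symplectic period survives when an extreme segment is removed from the Zelevinsky parameter. This reduces the problem to parameters with at most two segments.
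\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $F$ be a non-archimedean local field of characteristic $0$. A smooth representation of $\GL_{2n}(F)$ has a \emph{symplectic period}, or is \emph{distinguished}, if it carries a non-zero linear form fixed by the symplectic group. This paper is concerned with the irreducible distinguished representations when $2n$ is $4$ or $6$.

The study of these periods goes back to Heumos and Rallis \cite{HR}, who proved that irreducible generic representations have none. Offen and Sayag later found a large family of representations that do have one. For a square integrable representation $\delta$, write $U(\delta,m)$ for the Langlands quotient of
$$\nu^{(m-1)/2}\delta\times\nu^{(m-3)/2}\delta\times\cdots\times\nu^{(1-m)/2}\delta,\qquad \nu=|\det|.$$
By an \emph{even Speh representation} we mean a twist $\chi U(\delta,2m)$, where $\chi$ is any character of $F^\times$, unitary or not.

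\begin{proposition}[{\bf Offen, Sayag}, \cite{OS}]\label{OS}
Every product of even Speh representations is distinguished.
\end{proposition}

Mitra showed that in small rank there is almost nothing else. His two theorems follow, in the notation of Section \ref{prelim}.

\begin{theorem}[{\bf Mitra}, \cite{M}]\label{GL4}
An irreducible admissible representation of $\GL_4(F)$ is distinguished if and only if it is a product of even Speh representations.
\end{theorem}

\begin{theorem}[{\bf Mitra}, \cite{M}]\label{GL6}
An irreducible admissible representation of $\GL_6(F)$ is distinguished if and only if it is a product of even Speh representations, or a twist of $Z([1,\nu],[\nu,\nu^4])$ or of its contragredient.
\end{theorem}

The proof of Theorem \ref{GL6} in \cite{M} examines the subquotients of all products of three representations of $\GL_2(F)$. After several reductions seven families remain. Two of them are worked out, with eight configurations each, and the other five are stated to be similar. A second proof can be assembled from the later work of Mitra, Offen and Sayag \cite{MOS}. They show that the Zelevinsky segments of a distinguished representation have even length, classify the distinguished ladder representations, and treat irreducible products of two ladders. That route depends on the orbits of arbitrary parabolic subgroups, a combinatorial analysis of standard modules, and theorems of Lapid and M\'\i nguez on ladders.

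Our proof uses Mackey theory only for maximal parabolic subgroups. It rests on Lemma \ref{removal}: if $Z(\fa)$ is distinguished and $\Delta$ is a lowest or highest segment of $\fa$, then $Z(\Delta)$ and $Z(\fa-\Delta)$ are distinguished. Two short inductions then settle the cases of one and two segments, and the theorems can be read off. Apart from the Bernstein--Zelevinsky theory and the Zelevinsky parameters of the $U(\delta,m)$, the ``only if'' statements use just one outside fact, that cuspidal representations are not distinguished. As in \cite{M}, Proposition \ref{OS} supplies the periods for the ``if'' statements.

Several of the ingredients are not new. The orbit computation in Proposition \ref{mackey} is the standard one, found in \cite[\S3]{M}. Lemma \ref{even} is contained in \cite[Proposition 7.5]{MOS}. The idea that a segment with lowest beginning forces the open orbit comes from the same source, where it is applied to the full product $Z(\Delta_1)\times\cdots\times Z(\Delta_t)$; see also \cite{S}. We apply it to $Z(\Delta)\times Z(\fa-\Delta)$, so that the conclusion is again about an irreducible representation. Two products of this form are handled by explicit calculation in \cite[\S5, Cases 1(a) and 1(c)]{M}. Lemma \ref{two} is a special case of \cite[Theorem 1.2]{MOS}, and its sufficiency half follows the argument of \cite[Lemma 3.5]{M}. All these statements are proved below, and no result of \cite{M} or \cite{MOS} is assumed.

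Section \ref{prelim} lists the standard facts we need, and Section \ref{orbits} contains the lemmas, which hold in every rank. Theorems \ref{GL4} and \ref{GL6} are deduced in Sections \ref{sec4} and \ref{sec6}. Section \ref{general} records what the same argument gives for $\GL_{2n}(F)$.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
Put $G_m=\GL_m(F)$, with $G_0$ the trivial group. Representations of these groups are smooth and of finite length, and cuspidal representations are irreducible. A \emph{constituent} is an irreducible subquotient. We write $\tilde\sigma$ for the contragredient of $\sigma$, $\chi\sigma$ for its twist by $\chi\circ\det$, and $St_m$ for the Steinberg representation of $G_m$.

Let $P_{k,l}$ be the standard parabolic subgroup of $G_{k+l}$ with Levi factor $G_k\times G_l$, and $N_{k,l}$ its unipotent radical. Normalized induction from $P_{k,l}$ is written $\sigma_1\times\sigma_2$, and the normalized Jacquet functor is written $J_{k,l}$. The modular character of a group $L$ is $\delta_L(x)=|\det(\mathrm{Ad}(x)|_{\mathrm{Lie}\,L})|$.

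\subsection{Preliminaries on segments}
For a cuspidal representation $\rho$ of $G_d$ and integers $a\le b$, the set $\{\nu^a\rho,\dots,\nu^b\rho\}$ is a \emph{segment} of length $b-a+1$. We denote it by $[a,b]_\rho$, or by $[a,b]$ when $\rho$ is understood. Thus the representation $Z([1,\nu],[\nu,\nu^4])$ of Theorem \ref{GL6} will be written $Z([0,1],[1,4])$, with $\rho$ the trivial character of $G_1$.

The representation $Z([a,b])$ is the unique irreducible quotient of $\nu^b\rho\times\cdots\times\nu^a\rho$. In particular there is a surjection
\begin{equation}\label{top}
\nu^b\rho\times Z([a,b-1])\twoheadrightarrow Z([a,b]).
\end{equation}
Here $[a,a-1]=\emptyset$, and $Z(\emptyset)$ is the trivial representation of $G_0$. We say that $[a,b]_\rho$ \emph{precedes} $[a',b']_\rho$ if $a<a'\le b+1\le b'$. Two segments are \emph{linked} if one precedes the other.

Zelevinsky's classification is a bijection $\fa\mapsto Z(\fa)$ from multisets of segments to irreducible representations. It commutes with twists and with contragredients, and the cuspidal support of $Z(\fa)$ is the union of the segments of $\fa$. We use the following properties, for $\fa=\{\Delta_1,\dots,\Delta_t\}$; see \cite[3.4, 4.6, 6.1, 7.1, 7.10, 8.5]{Z}.

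\begin{enumerate}
\item[(Z1)] If $\Delta_j$ does not precede $\Delta_i$ for any $i<j$, then $Z(\fa)$ is the unique irreducible quotient of $Z(\Delta_1)\times\cdots\times Z(\Delta_t)$.
\item[(Z2)] The product $Z(\Delta_1)\times\cdots\times Z(\Delta_t)$, in any order, has $Z(\fa)$ as a constituent exactly once. Its other constituents are the $Z(\fb)$ with $\fb$ obtained from $\fa$ by replacing, one or more times, two linked segments by their union and intersection.
\item[(Z3)] If $\Delta$ precedes $\Delta'$, there is an exact sequence
$$0\to Z(\Delta\cup\Delta')\times Z(\Delta\cap\Delta')\to Z(\Delta)\times Z(\Delta')\to Z(\Delta,\Delta')\to0.$$
\item[(Z4)] If no segment of $\fa$ is linked to a segment of $\fb$, then $Z(\fa)\times Z(\fb)\cong Z(\fa+\fb)\cong Z(\fb)\times Z(\fa)$.
\item[(Z5)] $J_{k,l}Z([a,b]_\rho)$ is zero unless $k=jd$ for an integer $j$, and then it is $Z([a,a+j-1])\otimes Z([a+j,b])$.
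\end{enumerate}
We also need the parameters of Speh representations \cite[Theorem A.10(iii)]{T}.
\begin{enumerate}
\item[(T)] If $\Delta$ has length $m$, then $Z(\Delta,\nu\Delta,\dots,\nu^{t-1}\Delta)$ is a twist of some $U(\delta,m)$. When $\Delta$ consists of characters of $G_1$, one can take $\delta=St_t$.
\end{enumerate}
In particular $Z(\Delta)$ is an even Speh representation if $\Delta$ has even length.

\subsection{Preliminaries on Jacquet modules and symplectic periods}
Let $\rho$ be a cuspidal representation of $G_d$ and $\sigma$ a representation of $G_m$. Define $D_\rho\sigma$, in the Grothendieck group, as the sum of the $\beta$ over all constituents of $J_{m-d,d}\,\sigma$ of the form $\beta\otimes\rho$, counted with multiplicity. (It is $0$ if $m<d$.) This familiar operator is additive in $\sigma$ and satisfies
\begin{equation}\label{leibniz}
D_\rho(\sigma_1\times\sigma_2)=D_\rho\sigma_1\times\sigma_2+\sigma_1\times D_\rho\sigma_2 .
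\end{equation}
This is the geometric lemma \cite[2.12]{BZ2}, combined with the fact that a properly induced representation has no cuspidal constituent. When $\rho$ is understood we put $D_x=D_{\nu^x\rho}$. By (Z5), for $a\le b$,
\begin{equation}\label{Dseg}
D_bZ([a,b])=Z([a,b-1]),\qquad D_xZ([a,b])=0\quad(x\ne b).
\end{equation}
The geometric lemma also shows that if $\beta\otimes\alpha$ is a constituent of a Jacquet module of an irreducible $\sigma$, then the cuspidal support of $\alpha$ is contained in that of $\sigma$.

By convention the trivial representation of $G_0$ is distinguished, and no representation of $G_m$ with $m$ odd is. A representation with a distinguished quotient is distinguished, and a distinguished representation has a distinguished constituent. Twisting does not affect distinction. For irreducible $\sigma$, the theorem of Gelfand and Kazhdan \cite[7.3]{BZ1} identifies $\tilde\sigma$ with $g\mapsto\sigma({}^tg^{-1})$. Hence $\sigma$ is distinguished if and only if $\tilde\sigma$ is. Finally, as cuspidal representations are generic, \cite[Theorem 3.2.2]{HR} gives the following.

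\begin{theorem}[{\bf Heumos, Rallis}]\label{HR}
A cuspidal representation of $G_d$, $d\ge1$, is not distinguished.
\end{theorem}

\section{Mackey theory and the removal of a segment}\label{orbits}

\begin{proposition}\label{mackey}
Let $\sigma_1$ and $\sigma_2$ be representations of $G_k$ and $G_l$ such that $\sigma_1\times\sigma_2$ is distinguished. Then there are an integer $0\le r\le\min(k,l)$, an irreducible representation $\alpha$ of $G_r$, and irreducible distinguished representations $\beta_1,\beta_2$ such that
\begin{enumerate}
\item $\alpha\otimes\beta_1$ is a constituent of $J_{r,k-r}\,\sigma_1$, and
\item $\beta_2\otimes\nu^{-1}\alpha$ is a constituent of $J_{l-r,r}\,\sigma_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be the symplectic space of dimension $2n=k+l$ and let $H=\Sp(V)$. By Witt's theorem, the $H$-orbit of a $k$-dimensional subspace $X$ is determined by $r=\dim(X\cap X^\perp)$. So the restriction of $\sigma_1\times\sigma_2$ to $H$ has a finite filtration with one graded piece for each orbit, namely the unnormalized compact induction
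$$\mathrm{ind}_{H_X}^H\big(\delta_{P_{k,l}}^{1/2}\,(\sigma_1\otimes\sigma_2)\big).$$
Here $H_X$ is the stabilizer of $X$, acting through $\GL(X)\times\GL(V/X)$. One of these pieces has a non-zero invariant form. By Frobenius reciprocity \cite[2.29]{BZ1}, for the corresponding $X$ there is a non-zero
$$\ell\in\Hom_{H_X}\big(\delta_{P_{k,l}}^{1/2}\,(\sigma_1\otimes\sigma_2),\ \delta_{H_X}\big).$$

Put $Y=X\cap X^\perp$, and write $X=Y\oplus S$ and $X^\perp=Y\oplus T$. The spaces $S$ and $T$ are non-degenerate and orthogonal to each other, of dimensions $k-r$ and $l-r$. Choose an isotropic complement $Y'$ of $Y$ in $(S\oplus T)^\perp$, so that $V=Y\oplus S\oplus T\oplus Y'$. Let $U$ be the unipotent radical of the stabilizer of $Y$ in $H$. It acts trivially on $Y^\perp/Y$, so it preserves $X$, and
$$H_X=\big(\GL(Y)\times\Sp(S)\times\Sp(T)\big)\ltimes U.$$
The group $U$ is an extension of $\Hom(S,Y)\oplus\Hom(T,Y)$ by $\mathrm{Sym}^2Y$. An element lying over $(A,B)$ acts on $X=Y\oplus S$ with off-diagonal block $A$. It acts on $V/X\cong T\oplus Y'$ with off-diagonal block the adjoint of $B$, up to sign. Thus $U$ maps onto $N_{r,k-r}\times N_{l-r,r}$. The modular characters are trivial on $U$, so $\ell$ factors through
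$$J=J_{r,k-r}\,\sigma_1\otimes J_{l-r,r}\,\sigma_2.$$

For $h=\mathrm{diag}(g,h_1,h_2,{}^tg^{-1})$ with $g\in\GL(Y)$, $h_1\in\Sp(S)$ and $h_2\in\Sp(T)$, we have
\begin{align*}
\delta_{H_X}(h)&=\nu(g)^{(2n-2r)+(r+1)}=\nu(g)^{2n-r+1},\\
\big(\delta_{P_{k,l}}\delta_{P_{r,k-r}}\delta_{P_{l-r,r}}\big)^{1/2}(h)&=\nu(g)^{(2n+(k-r)+(l-r))/2}=\nu(g)^{2n-r}.
\end{align*}
Therefore $\ell(J(h)v)=\nu(g)\ell(v)$ for all $v$. Some constituent $\alpha\otimes\beta_1\otimes\beta_2\otimes\alpha'$ of $J$ inherits a non-zero form with this property. Then $\beta_1$ and $\beta_2$ are distinguished, and there is a non-zero invariant pairing between $\nu^{-1}\alpha$ and $g\mapsto\alpha'({}^tg^{-1})$. The latter representation is $\tilde\alpha'$, so $\alpha'\cong\nu^{-1}\alpha$.
\end{proof}

\begin{corollary}\label{cusp}
If $\rho$ is cuspidal and $\nu^x\rho\times\sigma$ is distinguished, then $D_{x-1}\sigma$ contains an irreducible distinguished representation. In particular it is not zero.
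\end{corollary}

\begin{proof}
Apply the proposition with $\sigma_1=\nu^x\rho$. Cuspidality forces $r=0$ or $r=k$, and Theorem \ref{HR} excludes $r=0$. Hence $\alpha=\nu^x\rho$, and (2) is the assertion.
\end{proof}

The next lemma is the key step.

\begin{lemma}[{\bf Removal lemma}]\label{removal}
Let $\Delta=[a,b]_\rho$ be a member of $\fa$. Suppose that $\nu^{a-1}\rho$ lies in no segment of $\fa$, or that $\nu^{b+1}\rho$ lies in no segment of $\fa$. If $Z(\fa)$ is distinguished, then so are $Z(\Delta)$ and $Z(\fa-\Delta)$.
\end{lemma}

\begin{proof}
Taking contragredients exchanges the two hypotheses, so assume the first. A segment preceding $\Delta$ would contain $\nu^{a-1}\rho$, so we may put $\Delta$ first in (Z1). Then $Z(\fa)$ is a quotient of $Z(\Delta)\times Z(\fa-\Delta)$, and Proposition \ref{mackey} applies to this product. If $r>0$, then $\alpha=Z([a,c])$ for some $c\ge a$, by (Z5). So $\nu^{a-1}\rho$ is in the cuspidal support of $\nu^{-1}\alpha$, and hence in that of $Z(\fa-\Delta)$. This contradicts the hypothesis. Thus $r=0$, which means that $\beta_1=Z(\Delta)$ and $\beta_2=Z(\fa-\Delta)$.
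\end{proof}

\begin{lemma}\label{even}
If $Z(\fa)$ is distinguished, then every segment of $\fa$ has even length.
\end{lemma}

\begin{proof}
Among the segments $[a,b]_\rho$ of $\fa$ with a given $\rho$, one with $a$ minimal satisfies the hypothesis of Lemma \ref{removal}. Removing segments one at a time, we see that $Z(\Delta)$ is distinguished for every $\Delta$ in $\fa$.

Now suppose that $Z([a,b])$ is distinguished, with $a\le b$. By \eqref{top} and Corollary \ref{cusp}, $D_{b-1}Z([a,b-1])$ contains a distinguished representation. Hence $b>a$, and $Z([a,b-2])$ is distinguished by \eqref{Dseg}. By induction the length of $[a,b]$ is even.
\end{proof}

The same descent works for two segments.

\begin{lemma}\label{two}
Let $\Delta$ and $\Delta'$ be linked segments of even length. Then $Z(\Delta,\Delta')$ is distinguished if and only if $\Delta\cap\Delta'$ has odd length.
\end{lemma}

\begin{proof}
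Let $\Delta=[a,b]$ precede $\Delta'=[a',c]$. The product $Z(\Delta)\times Z(\Delta')$ is distinguished by Proposition \ref{OS}. If $\Delta\cap\Delta'$ has odd length, then its constituent $Z(\Delta\cup\Delta',\Delta\cap\Delta')$ is not distinguished, by Lemma \ref{even}. So the other constituent, $Z(\Delta,\Delta')$, is.

For the converse define, for $x\ge b$, the element
$$\theta_x=Z([a,b])\times Z([a',x])-Z([a,x])\times Z([a',b])$$
of the Grothendieck group. By (Z3), $\theta_x=Z([a,b],[a',x])$ for $x>b$. The definition, together with \eqref{leibniz} and \eqref{Dseg}, gives
\begin{equation}\label{Dtheta}
\theta_b=0,\qquad D_x\theta_x=\theta_{x-1}\quad(x>b).
\end{equation}
Suppose that $x\ge b+2$ and that $\theta_x$ is distinguished. By (Z3), \eqref{top} and (Z4), $\theta_x$ is a quotient of
$$Z([a,b])\times\nu^x\rho\times Z([a',x-1])\cong\nu^x\rho\times Z([a,b])\times Z([a',x-1]).$$
By (Z3) the right side maps onto $\nu^x\rho\times\theta_{x-1}$, with kernel
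$$\nu^x\rho\times Z([a,x-1])\times Z([a',b]).$$
By (Z2), every constituent of the kernel has a segment containing $[a,x-1]$. Neither $[a,b]$ nor $[a',x]$ is such a segment. Hence $\theta_x$ is a quotient of $\nu^x\rho\times\theta_{x-1}$. Corollary \ref{cusp} and \eqref{Dtheta} now show that $\theta_{x-2}$ is non-zero and distinguished.

If $\Delta\cap\Delta'$ has even length, possibly $0$, then $c-b=|\Delta'|-|\Delta\cap\Delta'|$ is even. Were $\theta_c$ distinguished, repeating the last step would give $\theta_b\neq0$, which is false.
\end{proof}

\section{The $\GL_4(F)$ case: proof of Theorem \ref{GL4}}\label{sec4}

In this section and the next, $[a,b]$ stands for $\{\nu^a,\dots,\nu^b\}$, a segment of characters of $G_1$. Put
$$\tau=Z([0,1],[1,2]).$$
By (T), $\tau$ is a twist of $U(St_2,2)$.

\begin{proof}[Proof of Theorem \ref{GL4}]
The ``if'' part is Proposition \ref{OS}. Conversely, let $Z(\fa)$ be a distinguished representation of $G_4$. Its segments have even length by Lemma \ref{even}. If no two are linked, then $Z(\fa)$ is the product of the even Speh representations $Z(\Delta)$, $\Delta\in\fa$, by (Z4). Otherwise $\fa$ consists of two linked segments of characters, each of length $2$. They have one element in common by Lemma \ref{two}, so $Z(\fa)$ is a twist of $\tau$.
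\end{proof}

\section{The $\GL_6(F)$ case: proof of Theorem \ref{GL6}}\label{sec6}

One representation has to be recognized as a product.

\begin{lemma}\label{product}
$Z([0,1],[0,1],[1,2])\cong Z([0,1])\times\tau$.
\end{lemma}

\begin{proof}
The right side is a quotient of $Z([0,1])\times Z([0,1])\times Z([1,2])$. By (Z2) and (Z4), its only possible constituents are the left side, at most once, and
$$\theta'=Z([0,1])\times Z([0,2])\times Z([1,1]).$$
We have $D_2\theta'\ne0$ by \eqref{leibniz} and \eqref{Dseg}. On the other hand $D_2\tau=0$, by \eqref{Dtheta} with $x=b+1$, and so $D_2(Z([0,1])\times\tau)=0$. Therefore $\theta'$ does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GL6}]
The ``if'' part follows from Proposition \ref{OS} and Lemma \ref{two}. Conversely, let $\theta=Z(\fa)$ be a distinguished representation of $G_6$. By Lemma \ref{even} its segments have even length, so there are at most three. If no two are linked, then $\theta$ is a product of even Speh representations by (Z4). Assume from now on that $\fa$ contains a linked pair.

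\medskip
\noindent{\bf Case 1: $\fa$ has two segments.}
Both consist of representations of the same $G_d$, and $4d\le6$. So $d=1$ and the lengths are $2$ and $4$. By Lemma \ref{two} the segments have exactly one element in common. Thus $\theta$ is a twist of $Z([0,1],[1,4])$ or of its contragredient $Z([-4,-1],[-1,0])$.

\medskip
\noindent{\bf Case 2: $\fa$ has three segments.}
Each then has length $2$ and consists of characters.

Suppose first that some $\Delta$ in $\fa$ is linked to neither of the others. After a twist, $\Delta=[0,1]$. The segments of length $2$ containing $\nu^{-1}$ are $[-2,-1]$ and $[-1,0]$. Both are linked to $\Delta$, so neither belongs to $\fa$. By Lemma \ref{removal}, $Z(\fa-\Delta)$ is distinguished. Since $\theta\cong Z(\Delta)\times Z(\fa-\Delta)$ by (Z4), Theorem \ref{GL4} shows that $\theta$ is a product of even Speh representations.

Otherwise every segment is linked to another one. After a twist,
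$$\fa=\{[0,1],\,[p,p+1],\,[p+q,p+q+1]\},$$
where $p,q\in\{0,1,2\}$ are not both $0$. By Lemma \ref{removal} we may remove either the last segment or the first, and the result is still distinguished. Lemma \ref{two} then excludes $p=2$ and $q=2$. Three possibilities remain.
\begin{itemize}
\item If $(p,q)=(1,1)$, then $\theta$ is a twist of $U(St_3,2)$, by (T).
\item If $(p,q)=(0,1)$, then $\theta\cong Z([0,1])\times\tau$, by Lemma \ref{product}.
\item If $(p,q)=(1,0)$, then $\theta\cong Z([1,2])\times\tau$. To see this, take contragredients in Lemma \ref{product} and twist by $\nu^2$.
\end{itemize}
Each of these is a product of even Speh representations.
\end{proof}

\section{A remark on the general case}\label{general}

The last part of the argument does not depend on the rank.

\begin{proposition}
Let $\Delta_i=[a_i,b_i]_\rho$, with $a_1\le\cdots\le a_t$ and $b_1\le\cdots\le b_t$. If $Z(\Delta_1,\dots,\Delta_t)$ is distinguished, then every $\Delta_i$ has even length, and $\Delta_i\cap\Delta_{i+1}$ has odd length whenever $\Delta_i$ and $\Delta_{i+1}$ are linked.
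\end{proposition}

\begin{proof}
The lengths are even by Lemma \ref{even}. Use Lemma \ref{removal} to remove $\Delta_1,\dots,\Delta_{i-1}$ and then $\Delta_t,\dots,\Delta_{i+2}$. This shows that $Z(\Delta_i,\Delta_{i+1})$ is distinguished, and Lemma \ref{two} applies.
\end{proof}

When all the inequalities are strict, $Z(\Delta_1,\dots,\Delta_t)$ is a ladder representation. The proposition then gives the condition predicted by \cite[Conjecture 6.1]{M}, a case already covered by the classification in \cite{MOS}. We make no claim about that conjecture in general.

\end{document}
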